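\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\diag}{\operatorname{diag}}
\title{All Darboux transformations of the supersymmetric\\ two-boson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Darboux matrices of the supersymmetric two-boson equation are determined in every degree and over every analytic solution. Up to scalars and point symmetries, they are generated by the known elementary transformation, a new transformation built from a fermionic eigenfunction, and a family with nilpotent parameters. None of the three kinds can be omitted. All compositions of the known transformations are given by one formula of double Wronskian type in Berezinians, which also yields a nonlinear superposition formula of arbitrary order.
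\end{abstract}

\section{Introduction}

The Broer-Kaup or two-boson system
\[
u_t=(2h+u^2-u_x)_x,\qquad h_t=(2uh+h_x)_x
\]
describes long dispersive water waves \cite{broer,kaup}. Its Darboux transformations and their iterates are well understood, see for example \cite{li,ds}. Brunelli and Das \cite{bd} found its supersymmetric extension
\begin{equation}\label{stb}
\alpha_t=2\beta_x+2\alpha'\alpha_x-\alpha_{xx},\qquad \beta_t=(2\alpha'\beta+\beta_x)_x .
\end{equation}
Here $\alpha,\beta$ are odd functions of $(x,\theta,t)$, and a prime stands for $\D=\partial_\theta+\theta\partial_x$. Bilinear forms and B\"acklund transformations for \eqref{stb} were obtained by Liu and Yang \cite{ly} and by Fan \cite{fan}. Niu, Liu and Xue \cite{nlx} found a Darboux matrix $\W_I$ as a particular solution of an ansatz linear in the spectral parameter $\lambda$. They also gave its inverse $\W_{II}$ and a superposition formula for two steps.

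For related systems, iterated Darboux transformations have been written as Berezinians by Liu and Ma\~nas \cite{lm} and by Aratyn, Nissimov and Pacheva \cite{anp}. Transformations of supersymmetric AKNS problems appear in \cite{st,xl}. Factorization theorems are known for differential operators on the superline \cite{lsv} and for ordinary matrix loops normalized at $\lambda=\infty$ \cite{uh,ms,wgw}. They do not cover \eqref{stb}, whose Lax operator is not differential and whose Darboux matrices may have any degeneracy at infinity.

Our aim is to find all Darboux matrices of \eqref{stb}, with no assumption on the degree, the leading coefficient or the multiplicities, and with no genericity assumption on the solution. It turns out that $\W_I$ and $\W_{II}$ do not suffice. We construct two further kinds of transformations and prove that the list is then complete (Theorem \ref{main}). We also characterize the matrices generated by $\W_I$ and $\W_{II}$ and give them in closed form (Theorem \ref{closed}).

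Several classical tools are used: the dressing argument \cite{zs}, formal diagonalization \cite{dsok}, modifications at infinity as in Schlesinger transformations \cite{jm}, and double Wronskians \cite{nimmo}. The gauge equivalence between \eqref{stb} and an AKNS problem is due to \cite{ar,st}.

Section 2 contains the constructions and Section 3 proves their completeness. Section 4 gives the superposition formula for any number of steps.

\section{Darboux-B\"acklund transformations}

Constants belong to a finitely generated Grassmann algebra $\Lambda$ over $\mathbb C$. The \emph{body} of a quantity is obtained by setting $\theta$ and the generators of $\Lambda$ to zero. We work locally: the given functions are holomorphic on a simply connected domain of $(x,t)$, and those constructed from them are meromorphic there. Let $\mathbb F$ be the field of complex meromorphic functions on this domain. An even function is invertible when its body is not identically zero. Solutions which differ by a constant in $\alpha$ are identified.

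The Lax pair of \eqref{stb} is
\[
(\partial_x-\alpha'+\D^{-1}\beta)\psi=\lambda\psi,\qquad \psi_t=-\psi_{xx}+2\alpha'\psi_x+2\beta\psi'.
\]
For $\Psi=(\psi,\phi,\chi)^{\rm T}$, where $\phi=\D^{-1}(\beta\psi)$ and $\chi=\psi'$, it takes the matrix form $\Psi'=\mathcal U\Psi$, $\Psi_t=\mathcal V\Psi$ of \cite{nlx}. Put
\[
\delta=\lambda-\partial_x,\qquad T=\partial_t-\partial_x^2+2\lambda\partial_x,\qquad v=2(\beta'-\alpha'_x).
\]
Then the matrix form is equivalent to $\chi=\psi'$ together with
\begin{equation}\label{lin}
\phi'=\beta\psi,\qquad \delta\psi=\phi-\alpha'\psi,\qquad T\phi=2\beta'\phi,\qquad T\psi=v\psi .
\end{equation}
We shall often use the product rules
\begin{equation}\label{rule}
\delta(Ae)=A\,\delta e-A_xe,\qquad T(Ae)=A\,Te+(A_t-A_{xx})e+2A_x\,\delta e .
\end{equation}

Throughout, \emph{rational} means a polynomial in $\lambda$ divided by an element of $\mathbb C[\lambda]$. A \emph{Darboux matrix} from $(\alpha,\beta)$ to $(\wt\alpha,\wt\beta)$ is an even rational matrix $\W$ of format $(2|1)$, whose body has nonzero determinant, such that
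\[
\W'+\W^\dagger\mathcal U=\wt{\mathcal U}\W,\qquad \W_t+\W\mathcal V=\wt{\mathcal V}\W .
\]
Here $\dagger$ changes the sign of the odd entries. These equations say that $\Psi\mapsto\W\Psi$ takes eigenfunctions to eigenfunctions. By Liouville's formula, the determinant of the body is an element of $\mathbb F$ times an element of $\mathbb C(\lambda)$. Hence $\W^{-1}$ is also a Darboux matrix. A \emph{scalar} is an invertible even element of $\Lambda\otimes\mathbb C(\lambda)$; scalar factors do not affect the fields.

Case I of \cite{nlx} uses an even solution $(\psi,\phi)=(f,g)$ of \eqref{lin} at $\lambda=\lambda_1$, with $f,g$ invertible. With $r=g/f$ it reads
\[
\W_I=\begin{pmatrix}-r&1&0\\-\beta'&\lambda-\lambda_1+(\beta/r)'&\beta\\ \beta-r'&0&-r\end{pmatrix},\qquad
\wt\alpha=\alpha+(\ln r)',\quad \wt\beta=\beta+(\beta/r)_x .
\]
The matrix $\W_{II}$ of Case II is a scalar multiple of the inverse of such a matrix.

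\subsection{Transformations of arbitrary order}

Fix integers $a\ge0$, $b\ge1$ and put $m=2a$. Let $K$ be any constant even supermatrix of format $(a+b|a)$. Let $f,g$ be rows with $a+b$ even entries followed by $a$ odd ones. Suppose that $(\psi,\phi)=(f,g)$ solves \eqref{lin} when $\lambda$ is read as right multiplication by $K$. Listing matrices by their rows, define
\begin{equation}\label{tau}
\begin{aligned}
\tau&=\Ber\,(f,\D f,\dots,\D^{m-1}f;\ g,\delta g,\dots,\delta^{b-2}g,\ \delta^{b-1}g),\\
\sigma&=\Ber\,(f,\D f,\dots,\D^{m-1}f;\ g,\delta g,\dots,\delta^{b-2}g,\ \D^{m}f).
\end{aligned}
\end{equation}
The odd rows are the $\D^{2j+1}f$. We assume that both matrices are invertible.

Let $\M$ be the free module on the symbols $\psi,\phi,\chi$, whose coefficients are superfields polynomial in $\lambda$. Equations \eqref{lin} define commuting operators $\D,\delta,T$ on $\M$. Put $\psi_j=\D^j\psi$ and $\phi_j=\delta^j\phi$. The leading terms of $\psi_{2j},\psi_{2j+1},\phi_j$ are $\lambda^j\psi,\lambda^j\chi,\lambda^j\phi$, so these elements form a basis over the superfields. Let $\M_{i,k}$ be spanned by the $\psi_j$ with $0\le j<i$ and the $\phi_j$ with $0\le j<k$. From \eqref{lin}, with $\phi_{-1}=0$, we get
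\begin{equation}\label{filt}
\begin{aligned}
\delta\psi_j&\in-\alpha'\psi_j+\M_{j,1},&\qquad \D\phi_j&\in\beta\phi_{j-1}+\M_{1,j-1},\\
T\psi_j&\in v\psi_j+\M_{j,0},& T\phi_j&\in2\beta'\phi_j+\M_{0,j}.
\end{aligned}
\end{equation}

Let $\N\subset\M$ consist of the elements which vanish on $(f,g,f')$. It is stable under $\D,\delta,T$. By our assumption, each of $\M_{m,b}$ and $\M_{m+1,b-1}$ is a complement of $\N$. So $\N$ contains unique elements
\begin{equation}\label{new}
\wt\psi\in\phi_{b-1}-R\psi_m+\M_{m,b-1},\qquad \wt\phi\in\phi_b+\omega\phi_{b-1}+\M_{m,b-1}.
\end{equation}
The first one expresses the last row of $\tau$ through the rows of $\sigma$, whence $R=\tau/\sigma$.

To find $\omega$, let $A$ be the matrix of $\tau$ and write $AK-A_x=ZA$. By \eqref{filt} and \eqref{new}, the diagonal of $Z$ has $-\alpha'$ in $a$ even and $a$ odd rows, $-\omega$ in the row $\delta^{b-1}g$, and zeros elsewhere. Taking supertraces gives $\omega=(\ln\tau)_x-\operatorname{str}K$.

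Now put $\wt\alpha=\alpha+(\ln R)'$, $\wt\beta=\beta+\omega'$ and
\begin{equation}\label{vt}
\wt v=v+(R_t-R_{xx}-2\alpha'R_x)/R .
\end{equation}
From \eqref{rule} and \eqref{filt} we find
\[
\D\wt\phi-\wt\beta\wt\psi\in\M_{m+1,b-1},\qquad
\delta\wt\psi-\wt\phi+\wt\alpha'\wt\psi,\quad T\wt\phi-2\wt\beta'\wt\phi,\quad T\wt\psi-\wt v\wt\psi\ \in\M_{m,b}.
\]
These four elements also lie in $\N$, so they vanish. The coefficient of $\wt\phi$ in $T\delta\wt\psi=\delta T\wt\psi$ gives $\wt v=2(\wt\beta'-\wt\alpha'_x)$. Thus \eqref{lin} holds for the new quantities.

The coefficient of $\wt\psi$ in $T\D\wt\phi=\D T\wt\phi$ gives the second equation of \eqref{stb} for the new fields. The first equation can be written as $\alpha_t=(v+\alpha'_x+\alpha'^2)'$. It is preserved because \eqref{vt} is the same as
\[
(\ln R)_t=(\wt v+\wt\alpha'_x+\wt\alpha'^2)-(v+\alpha'_x+\alpha'^2).
\]

Finally, define $\W$ by $(\wt\psi,\wt\phi,\wt\psi')^{\rm T}=\W\Psi$. The elements $\D^j\wt\psi$ and $\delta^j\wt\phi$ are polynomial combinations of the rows of $\W$, and together with $\M_{m,b}$ they span $\M$. So the body of $\W$ has a finite-dimensional cokernel, and its determinant is nonzero. We have proved the following.

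\begin{theorem}\label{closed}
If the two matrices in \eqref{tau} are invertible, then
\begin{equation}\label{fields}
\wt\alpha=\alpha+\Big(\ln\frac{\tau}{\sigma}\Big)',\qquad \wt\beta=\beta+(\ln\tau)'_x
\end{equation}
solves \eqref{stb}, and \eqref{new} defines a Darboux matrix from $(\alpha,\beta)$ to $(\wt\alpha,\wt\beta)$.
\end{theorem}

For $a=0$, $b=1$ we have $\tau=g$ and $\sigma=f$, and the matrix is $\W_I$.

\subsection{Two further transformations}

Write $\alpha=\xi+\theta u$, $\beta=\eta+\theta h$ and $\zeta=\xi_x-\eta$. Then \eqref{stb} becomes
\[
u_t=(2h+u^2-u_x)_x,\quad h_t=(2uh+h_x+2\zeta\eta)_x,\quad \eta_t=(2u\eta+\eta_x)_x,\quad \zeta_t=(2u\zeta-\zeta_x)_x .
\]
Hence there are an invertible even $q$ and an odd $n$ with
\[
q_x=-uq,\qquad q_t=-(2h+u^2-u_x)q,\qquad n_x=\zeta,\qquad n_t=2u\zeta-\zeta_x .
\]
Put $\kappa=-nq$ and define $p,\rho$ so that
\begin{equation}\label{miura}
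u=-q_x/q,\qquad h=-pq-\rho\kappa,\qquad \eta=q\rho,\qquad \zeta=-(\kappa/q)_x .
\end{equation}
By \eqref{rule}, the vector $Y=(-q\psi,\ \phi,\ -q\chi-\kappa\psi)^{\rm T}|_{\theta=0}$ satisfies
\begin{equation}\label{akns}
Y_x=(\lambda E+Q)Y,\qquad Y_t=V_QY,
\end{equation}
where
\[
E=\diag(1,0,1),\quad Q=\begin{pmatrix}0&q&0\\p&0&\rho\\0&\kappa&0\end{pmatrix},\quad V_Q=-\lambda^2E-\lambda Q-(2E-1)(Q_x-Q^2).
\]
The substitution is reversible: any compatible system \eqref{akns} with $q$ invertible gives a solution of \eqref{stb} through \eqref{miura}.

Write $\Psi|_{\theta=0}=BY$. Since $\Psi=(1+\theta\mathcal U)\Psi|_{\theta=0}$, the formula
\begin{equation}\label{lift}
\W=(1+\theta\wt{\mathcal U})\wt B\,W\,B^{-1}(1-\theta\mathcal U)
\end{equation}
identifies the Darboux matrices $\W$ of \eqref{stb} with the Darboux matrices $W$ of \eqref{akns} for which $q$ and $\wt q$ are invertible. From now on we work with $W$.

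A constant invertible even matrix commuting with $E$ is a Darboux matrix, which we call a \emph{point symmetry}. On the fields these act through
\[
(u,h,\eta,\zeta)\mapsto\big(u+\gamma\zeta,\ h,\ k^{-1}(\eta+\gamma h),\ k\zeta\big),
\]
with constants $\gamma$ odd and $k$ even.

System \eqref{akns} has a formal solution $Ge^{(\lambda x-\lambda^2t)E}$ with $G=1+G_1\lambda^{-1}+\cdots$, and
\begin{equation}\label{QV}
Q=[G_1,E],\qquad V_Q=-(\lambda^2GEG^{-1})_+ ,
\end{equation}
where $+$ denotes the polynomial part. We recall the standard argument. One finds recursively a gauge $H=1+O(\lambda^{-1})$ after which the $x$-matrix is $\lambda E+O(\lambda^{-1})$ and commutes with $E$. The series $P=HEH^{-1}$ obeys $P^2=P$ and $P_x=[\lambda E+Q,P]$, which give $V_Q=-(\lambda^2P)_+$. So the new $t$-matrix is $-\lambda^2E+O(\lambda^{-1})$, and by compatibility it commutes with $E$. The remaining terms are removed by quadratures.

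Let $z=\lambda-\mu$ at a point $\mu\in\mathbb C$, and $z=\lambda^{-1}$ at infinity. A matrix is \emph{regular} at a point if it is a power series in $z$ with invertible constant term. A \emph{frame} is a choice of $G$ and, for each $\mu\in\mathbb C$, of a regular even matrix solution $F_\mu$ of \eqref{akns}.

A \emph{datum} $d=(\Gamma_\mu;C)$ consists of invertible even matrices of formal Laurent series in $z$ with constant coefficients, one for each $\mu$ and one for infinity. We require $\Gamma_\mu=1$ for all but finitely many $\mu$, and $[C,E]=0$. Data form a group under multiplication point by point.

Suppose that $W$ is even and rational, and that
\begin{equation}\label{real}
\wt F_\mu=WF_\mu\Gamma_\mu^{-1}\ \text{ is regular for every }\mu,\qquad \wt G=WGC^{-1}=1+O(\lambda^{-1}).
\end{equation}
Then $(W_x+W(\lambda E+Q))W^{-1}$ and $(W_t+WV_Q)W^{-1}$ have no finite poles. At infinity they equal $\lambda\wt GE\wt G^{-1}$ and $-\lambda^2\wt GE\wt G^{-1}$ up to $O(\lambda^{-1})$. By \eqref{QV}, $W$ takes \eqref{akns} to the same system with $\wt Q=[\wt G_1,E]$, and \eqref{real} is a frame for it. If in addition $\wt q$ is invertible, we say that $W$ \emph{realizes} $d$.

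\medskip
\noindent{\bf Case III:} Take a solution $(y_1,y_2,y_3)^{\rm T}$ of \eqref{akns} at $\lambda=\mu$, with $y_1,y_2$ odd and $y_3$ even and invertible. Choose $F_\mu$ to have this solution as its third column at $z=0$. Put $\nu_i=y_i/y_3$ and $\vartheta=(G_1)_{31}$, so that $\vartheta_x=\kappa p$ and $\vartheta_t=\kappa p_x-\kappa_xp$. The matrix
\[
W_{III}=\begin{pmatrix}1&0&-\nu_1\\0&1&-\nu_2\\-\vartheta&\kappa&\lambda-\mu+\vartheta\nu_1-\kappa\nu_2\end{pmatrix}
\]
annihilates the chosen solution at $\lambda=\mu$ and has body $\diag(1,1,\lambda-\mu)$. Since $(G_1)_{32}=-\kappa$, it satisfies \eqref{real} for the datum
\[
\mathrm{III}_\mu:\qquad \Gamma_\mu=\diag(1,1,z),\qquad C=\diag(1,1,\lambda).
\]
Here and below, components which are not displayed equal $1$. The new potentials are
\[
\wt q=q-\nu_1\kappa,\qquad \wt p=p-\nu_2\vartheta,\qquad \wt\rho=-\nu_2,\qquad \wt\kappa=\kappa_x-\mu\kappa-\vartheta\wt q ,
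\]
and \eqref{miura} gives the new fields. The corresponding matrix \eqref{lift} has the term $-\lambda^2\theta q/\wt q$ in position $(3,1)$, so it lies outside the linear ansatz of \cite{nlx}.

\medskip
\noindent{\bf Case IV:} Let $j\ge1$, let $\varepsilon$ be an even constant with $\varepsilon^2=0$, and put
\[
W_{IV}=1+\varepsilon\big(\lambda^jG\diag(0,0,1)G^{-1}\big)_+ .
\]
This matrix is polynomial with body $1$, and it realizes the datum
\[
\mathrm{IV}:\qquad C=\diag(1,1,1+\varepsilon\lambda^j).
\]
Here $\wt Q=Q+\varepsilon[E,Z_j]$, where $Z_j$ is the coefficient of $\lambda^{-j-1}$ in $G\diag(0,0,1)G^{-1}$.

\section{Factorization of Darboux matrices}

Every Darboux matrix $W$ realizes a datum. To see this, choose frames for both potentials. The matrices $\Gamma_\mu=\wt F_\mu^{-1}WF_\mu$ are constant. Almost all of them are regular and can be absorbed in $\wt F_\mu$. The series $C=\wt G^{-1}WG$ satisfies $C_x=\lambda[E,C]$ and $C_t=-\lambda^2[E,C]$. Comparing highest powers of $\lambda$ gives $[E,C]=0$, so $C$ is constant.

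In a given frame a datum has at most one realization, since the quotient of two has no finite poles and tends to $1$. If $W_1$ realizes $d_1$ and $W_2$ realizes $dd_1$, then $W_2W_1^{-1}$ realizes $d$ in the frame produced by $W_1$.

A datum with regular components is realized by the point symmetry $C(\infty)$. A scalar realizes the \emph{scalar datum} formed by its expansions at infinity and at the points where it is not regular. Left multiplication by data of these two kinds therefore preserves realizability.

The plan is to factorize the datum of $W$, and then to arrange that all intermediate data are realizable.

\subsection{Realizable data}

The body of an even matrix consists of a $2\times2$ block, which we denote by a bar, and a $(3,3)$ entry. The body of $C$ is diagonal; let $a,b,c$ be the degrees in $\lambda$ of its entries. Call $d$ \emph{balanced} if
\[
\sum_\mu\operatorname{ord}_\mu\det\bar\Gamma_\mu=a+b,\qquad \sum_\mu\operatorname{ord}_\mu\operatorname{body}(\Gamma_\mu)_{33}=c .
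\]
Let $M$ be the set of rational rows $y$ of length two over $\mathbb F$ such that $y\bar F_\mu\bar\Gamma_\mu^{-1}$ has no pole for any $\mu$. It is a free $\mathbb F[\lambda]$-module of rank two. Write $y\bar G=(y^1,y^2)$, and let $M(i,k)\subset M$ be defined by $\deg y^1<i$ and $\deg y^2<k$.

\begin{lemma}\label{L1}
A datum is realizable if and only if it is balanced and $M(a,b)=M(a+1,b-1)=0$.
\end{lemma}

\begin{proof}
Suppose that \eqref{real} holds. Determinants of the bodies show that $d$ is balanced. Moreover $M=\mathbb F[\lambda]^2\,\bar W$ and $WG=\wt GC$, so $M(a,b)=0$ and $M(a+1,b)$ is spanned by the first row of $\bar W$. Since $(\wt G_1)_{12}=-\wt q$, we have $M(a+1,b-1)=0$ exactly when $\wt q$ is invertible.

It remains to construct $W$ satisfying \eqref{real} when $d$ is balanced and $M(a,b)=0$. To a rational row $y$ of length three, assign the principal parts of all $yF_\mu\Gamma_\mu^{-1}$ and the polynomial $(yGC^{-1})_+$. Call this map $\Pi$. Its body splits into a part of rank two and a part of rank one. Both have index zero, by the Riemann--Roch theorem on the projective line and the balance conditions.

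The kernel of the first part is $M(a,b)=0$. The second is injective, because a nonzero rational function whose orders at finite points add up to at least $c$ has degree at least $c$. So the body of $\Pi$ is bijective. Since $\Pi$ is a nilpotent perturbation of its body, it is bijective too.

Define the rows of $W$ as the preimages of the data with zero principal parts and the unit rows as polynomials. Then $\wt G=1+O(\lambda^{-1})$ and no $\wt F_\mu$ has a pole. The function $\det\bar W$ has degree $a+b$, and its order at $\mu$ is at least $\operatorname{ord}_\mu\det\bar\Gamma_\mu$. Balance forces equality at every $\mu$. The same holds for the $(3,3)$ entry of the body, so every $\wt F_\mu$ is regular.
\end{proof}

Put $L_1=\{y\in M:y^2=0\}$ and $L_2=\{y\in M:y^1=0\}$. As $\bar G$ is invertible, these modules have rank at most one. Let $e_i=\deg y^i$ for a generator $y$ of $L_i$, with $e_i=\infty$ if $L_i=0$.

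\begin{lemma}\label{L2}
A balanced datum is realizable if and only if $e_1-a\ge1$ and $e_2-b\ge0$.
\end{lemma}

\begin{proof}
If $y\in M$, then $\nabla y=y_x+y(\lambda\bar E+\bar Q)$ lies in $M$, and $(\nabla y)\bar G=(y^1_x+\lambda y^1,\ y^2_x)$. Suppose that $y^1y^2\ne0$. Then the determinant with rows $y,\nabla y$ is nonzero, of degree $\deg y^1+\deg y^2+1$. By the definition of $M$ and balance, this degree is at least $a+b$. Hence, whenever $i+k=a+b$, every element of $M(i,k)$ lies in $L_1$ or in $L_2$. Now apply Lemma \ref{L1}.
\end{proof}

\begin{lemma}\label{L3}
Let $a\ge0$ and $b\ge1$. Up to point symmetries, the matrices of Theorem \ref{closed} are exactly the polynomial Darboux matrices with $C=\diag(\lambda^a,\lambda^b,\lambda^a)\,C_0$, where $C_0$ is regular.
\end{lemma}

\begin{proof}
At $\theta=0$ an element of $\M$ has the form $yY$, where $y$ is a polynomial row. The operator $\partial_x$ acts on $yG$ by $yG\mapsto(yG)_x+\lambda yGE$. By induction, the rows $yG$ of the basis elements are
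\begin{equation}\label{deg}
\begin{aligned}
\psi_{2j}&:\quad\big(-\lambda^j/q+O(\lambda^{j-1}),\ O(\lambda^{-1}),\ O(\lambda^{j-1})\big),\\
\psi_{2j+1}&:\quad\big(O(\lambda^{j}),\ O(\lambda^{-1}),\ -\lambda^j/q+O(\lambda^{j-1})\big),\\
\phi_j&:\quad\big(O(\lambda^{-1}),\ \lambda^j+O(\lambda^{j-1}),\ O(\lambda^{-1})\big).
\end{aligned}
\end{equation}
Multiplied by $\diag(\lambda^{-a},\lambda^{-b},\lambda^{-a})$, the rows of $\wt\psi,\wt\phi,\wt\psi'$ thus tend to $(R/q,0,0)$, $(0,1,0)$ and $(*,0,R/q)$. So the matrices of Theorem \ref{closed} have $C$ of the stated form.

Conversely, let $W$ be polynomial with such a $C$. Then the $\Gamma_\mu$ have no poles. The module $\bigoplus_\mu\Lambda[[z]]^3/\Lambda[[z]]^3\Gamma_\mu$ is free over $\Lambda$. Indeed, a complement to the rows generated by the body of $\Gamma_\mu$ remains a complement after a nilpotent perturbation. By balance, the rank of this module is $(a+b|a)$.

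Let $K$ be the matrix of multiplication by $\lambda$ in a homogeneous basis. The classes of the three rows of $(F_\mu)_\mu$ solve \eqref{akns} with $\lambda$ replaced by $K$. Applying $(1+\theta\mathcal U)B$ gives rows $f,g,f'$ as in Section 2.1. At $\theta=0$, the corresponding module $\N$ consists of the polynomial combinations of the rows of $W$.

By \eqref{deg}, a linear relation among the even rows of the body of either matrix in \eqref{tau} gives an element of $M(a,b)$ or of $M(a+1,b-1)$. These spaces vanish by Lemma \ref{L1}. A relation among the odd rows gives a polynomial of degree less than $a$ which is divisible by the body of $W_{33}$, of degree $a$. So both matrices are invertible, and Theorem \ref{closed} provides a Darboux matrix $W_1$.

The quotient $W_1W^{-1}$ is polynomial and regular at infinity, hence independent of $\lambda$. It therefore equals the leading coefficient of its own series $C$, and is a point symmetry.
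\end{proof}

In particular, any realization of
\[
\mathrm I_\mu:\qquad\Gamma_\mu=\diag(z,1,1),\qquad C=\diag(1,\lambda,1)
\]
is a matrix of Case I up to a point symmetry. We write $\hat{\mathrm I}_\mu$ for the datum with $\Gamma_\mu=\diag(1,z,1)$ and the same $C$. It is conjugate to $\mathrm I_\mu$ by a regular datum.

\subsection{Generators}

Take the Berezinian of the block of $C$ with indices $1,3$, and divide it by its body. Let $\iota_3$ be the part of the logarithm of this quotient which contains positive powers of $\lambda$. Put
\[
\iota=(\iota_1,\iota_2,\iota_3)=(b-a,\ c-a,\ \iota_3).
\]
The map $\iota$ is additive and vanishes on regular and scalar data. So it is an invariant of a Darboux matrix, independent of the frames. Its values in Cases I, III and IV are
\begin{equation}\label{iota}
(1,0,0),\qquad(0,1,0),\qquad(0,0,-\varepsilon\lambda^j).
\end{equation}
Call $C$ \emph{standard} if $C=s\,\diag(1,\lambda^j,1)\,C_0$, where $s$ is an invertible even Laurent series with constant coefficients, $j\in\mathbb Z$, and $C_0$ is regular. Standard matrices form a group.

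\begin{lemma}\label{L4}
The group of balanced data is generated by regular data, scalar data, and data of the kinds $\mathrm I$, $\mathrm{III}$, $\mathrm{IV}$. Kind $\mathrm{IV}$ is not needed if $\iota_3=0$. Neither $\mathrm{III}$ nor $\mathrm{IV}$ is needed if $C$ is standard.
\end{lemma}

\begin{proof}
A transvection is an even matrix $1+sE_{ik}$ with $i\ne k$, where $E_{ik}$ is a matrix unit. As usual, $\diag(s,s^{-1},1)$ is a product of transvections. The same is true of $\diag(s,1,s)$ when $s$ has body $1$. Indeed, for odd series $\gamma_1,\gamma_2$, elimination with the pivot $(1,1)$ turns $(1+\gamma_1E_{13})(1+\gamma_2E_{31})$ into $\diag(s,1,s)$ with $s=1+\gamma_1\gamma_2$. Every even $s$ with body $1$ is a product of such factors, by induction on the degree in the generators of $\Lambda$.

We now reduce a balanced datum to $1$ by multiplying it on both sides by generators and their inverses.

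\emph{Finite points.} A scalar in $\mathbb C(\lambda)$ makes the body of every $(\Gamma_\mu)_{33}$ of order zero. Conjugating regular transvections by powers of $\mathrm I_\mu$ and $\hat{\mathrm I}_\mu$ gives all transvections at $\mu$, and with them we diagonalize $\Gamma_\mu$. Using $\mathrm I_\mu$, $\hat{\mathrm I}_\mu$ and regular data, we make its body equal to $1$. By the first paragraph, we may then replace $\Gamma_\mu$ by $s_\mu\cdot1$, where $s_\mu=\Ber\Gamma_\mu$.

The series $\ln s_\mu$ are nilpotent. The exponential of minus the sum of their principal parts is therefore a scalar, and it makes all $\Gamma_\mu$ regular. In the same way, a polynomial scalar with body $1$ turns $C_{22}$ into a power of $\lambda$ times a regular series. Thus we may assume that all $\Gamma_\mu=1$, so that $c=0$ and $a+b=0$.

So far $C$ has been multiplied only by scalars and powers of $\diag(1,\lambda,1)$. If it was standard, it still is. In that case $a=b=c=0$ and $C_{22}$ is regular, so $C$ is regular and the reduction is finished.

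\emph{Infinity.} The product of the scalar datum $\lambda$ with $\mathrm{III}_0^{-1}\mathrm I_0^{-1}\hat{\mathrm I}_0^{-1}$ has all $\Gamma_\mu=1$ and $C=\diag(\lambda,\lambda^{-1},1)$. With it we arrange $a=b=0$. Conjugation by powers of $\mathrm{III}_0$ gives all transvections at infinity in the positions $(1,3)$ and $(3,1)$. With these and regular data we reduce $C$ to $\diag(1,1,s)$, where $s$ has body $1$.

A further regular factor removes the nonpositive powers of $\lambda$ from $\ln s$. None of our steps changes $\iota_3$, so now $s=\exp(-\iota_3)$. Induction on the degree in the generators of $\Lambda$ writes $s$ as a product of factors $1+\varepsilon\lambda^j$, where $j\geq1$ and $\varepsilon$ is a multiple of an even monomial of positive degree. These factors are of kind IV.
\end{proof}

\begin{theorem}\label{main}
Let $\W$ be any Darboux matrix between two solutions of \eqref{stb}.
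\begin{enumerate}
\item[(i)] $\W$ is a product of a scalar, point symmetries, and matrices of Cases I, III, IV and their inverses. Each factor is a Darboux matrix between two solutions of \eqref{stb}. Case IV can be avoided if and only if $\iota_3(\W)=0$. None of the three cases can be dropped from the list (for Case IV, provided $\Lambda$ has at least two generators).
\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $\W$ is a product of a scalar, point symmetries, and matrices $\W_I$, $\W_{II}$;
\item[(b)] the series $C$ of $\W$ is standard;
\item[(c)] $\W$ is a product of a scalar, a point symmetry, and one matrix of Theorem \ref{closed}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Write the datum of $W$ as $d=d_l\cdots d_1$ according to Lemma \ref{L4}. Put $s_0=1$ and $s_j=d_j\cdots d_1$. All $s_j$ are balanced, and $s_0,s_l$ are realizable. The others need not be, so we make a detour.

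Choose a point $\mu$ at which every $d_j$ has $\Gamma_\mu=1$, and a matrix $A\in GL_2(\mathbb C)\times\{1\}$. Let $w$ be one of the two data
\[
\big(\Gamma_\mu=\diag(z,1,1)A;\ C=\diag(1,\lambda,1)\big),\qquad
\big(\Gamma_\mu=\diag(z,1,z)A;\ C=\diag(\lambda,1,\lambda)\big).
\]
Up to regular and scalar factors these are $\mathrm I_\mu$ and $\mathrm I_\mu^{-1}$. Both commute with all $d_j$. Passing from $s_j$ to $ws_j$ imposes on $M$ the single condition
\[
y\bar F_\mu\bar A^{-1}(1,0)^{\rm T}=0\quad\text{at }\lambda=\mu .
\]
A generator $y$ of $L_i$ does not vanish at $\mu$, since otherwise $y/(\lambda-\mu)\in L_i$. So for generic $A$, none of the finitely many generators attached to $s_0,\dots,s_l$ satisfies this condition, and each is replaced by $(\lambda-\mu)y$. Consequently the first choice of $w$ raises $e_1-a$ by one and preserves $e_2-b$, for all $j$ at once. The second choice preserves $e_1-a$ and raises $e_2-b$ by one.

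Repeating this at new points, we obtain $w_1,\dots,w_N$ such that, with $X=w_N\cdots w_1$, all $Xs_j$ satisfy the inequalities of Lemma \ref{L2}. The two quantities never decrease, so all $w_i\cdots w_1$ and $w_i\cdots w_1d$ satisfy them too. Hence every member of the chain
\[
1,\ w_1,\ w_2w_1,\ \dots,\ X,\ Xs_1,\ \dots,\ Xs_l=Xd,\ \dots,\ w_2w_1d,\ w_1d,\ d
\]
is realizable. Neighbours differ by a left factor $d_j$ or $w_i^{\pm1}$. By uniqueness and Lemma \ref{L3}, the quotient of their realizations is, up to scalars and point symmetries, the identity, a matrix of the corresponding case, or the inverse of one. This proves the factorization in (i). The remaining claims of (i) follow from Lemma \ref{L4} and \eqref{iota}.

The detour uses only Case I and its inverse. So the last assertion of Lemma \ref{L4} gives (b)$\Rightarrow$(a). Lemma \ref{L3} gives (a)$\Rightarrow$(b) and (c)$\Rightarrow$(b).

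Finally, assume (b). A polynomial scalar with body $1$ turns the series $s$ in the definition of a standard matrix into a power of $\lambda$ times a regular series. After a further multiplication by a complex polynomial of large degree, $W$ satisfies the hypotheses of Lemma \ref{L3}. This gives (c).
\end{proof}

\noindent{\bf Remark 1}: If the leading coefficient of $\W|_{\theta=0}$ is invertible, then $C$ is standard. So Theorem \ref{closed} contains all such transformations, up to scalars and point symmetries.

\medskip
\noindent{\bf Remark 2}: Cases III and IV are also new as transformations of solutions. Take $p=\rho=0$, so that $\beta=0$, $Q_t=-Q_{xx}$ and $G=1-\sum_{j\ge0}\lambda^{-j-1}\partial_x^jQ$. Choose
\[
q=t^{-1/2}e^{x^2/4t},\qquad \kappa=\gamma\,q(x,t+1),
\]
where $\gamma$ is a generator of $\Lambda$. Case III with $\nu_1=\nu_2=\vartheta=0$, and Case IV with $\varepsilon\gamma\neq0$, change only $\kappa$. They send it to $P(\partial_x)\kappa$, where $P=\lambda-\mu$ and $P=1+\varepsilon\lambda^j$ respectively.

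Let $W=\wt GCG^{-1}$ be any polynomial Darboux matrix between the same two solutions. Then $C$ is polynomial, and the coefficient of $\lambda^{-1}$ in $W$ gives
\[
C_{22}q=C_{11}q+C_{13}\kappa,\qquad C_{22}P\kappa=C_{31}q+C_{33}\kappa,
\]
with $\lambda$ replaced by $\partial_x$. The $x$-derivatives of the two Gaussians are linearly independent. Hence $C_{11}=C_{22}$, $C_{31}=0$ and $(C_{33}-PC_{11})\gamma=0$. So $\iota_2=1$ in the first case and $\iota_3\ne0$ in the second. No chain of $\W_I$, $\W_{II}$ and point symmetries joins the two solutions.

\section{Nonlinear Superposition Formula}

Take even solutions $(f_i,g_i)$ of \eqref{lin} at $\lambda=\lambda_i$, $i=1,\dots,N$, with $f_i,g_i$ invertible, and put $r_i=g_i/f_i$. Apply Case I with these solutions in turn, carrying each through the preceding steps. A single step has the form
\[
(\psi,\phi)\mapsto(\phi-r\psi,\ \delta\phi+\omega\phi).
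\]
By induction, the final eigenfunctions have the form \eqref{new} with $a=0$ and $b=N$. They vanish on all the chosen solutions. So, when the matrices in \eqref{tau} are invertible, they are those of Theorem \ref{closed} with $K=\diag(\lambda_1,\dots,\lambda_N)$.

The eigenfunctions can now be eliminated. Since $(\ln g_i)'=\beta/r_i$, we have
\[
\delta^jg_i=g_i\,k_{ij},\qquad k_{ij}=\big(\lambda_i-(\beta/r_i)'-\partial_x\big)^j\,1 .
\]
Let $\Delta=\det(k_{ij})$, where $1\le i\le N$ and $0\le j\le N-1$. Let $\hat\Delta$ be the same determinant with $k_{i,N-1}$ replaced by $1/r_i$. Then \eqref{fields} becomes
\begin{equation}\label{nsf}
\alpha_{[1\cdots N]}=\alpha+\Big(\ln\frac{\Delta}{\hat\Delta}\Big)',\qquad
\beta_{[1\cdots N]}=\beta+\sum_{i=1}^N\Big(\frac{\beta}{r_i}\Big)_x+(\ln\Delta)'_x .
\end{equation}
These expressions are symmetric in the pairs $(\lambda_i,r_i)$, which proves permutability for any number of steps. For $N=2$ we find $\Delta/\hat\Delta=-r_1r_{12}$ with
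\[
r_{12}=\frac{r_2}{r_2-r_1}\Big(\lambda_2-\lambda_1+\Big(\frac{\beta}{r_1}-\frac{\beta}{r_2}\Big)'\Big),
\]
and \eqref{nsf} reduces to the superposition formula of \cite{nlx}.

\begin{thebibliography}{99}
\bibitem{broer} L. J. F. Broer, Appl. Sci. Res. 31 (1975) 377.
\bibitem{kaup} D. J. Kaup, Prog. Theor. Phys. 54 (1975) 396.
\bibitem{li} Y. Li, W.-X. Ma and J. E. Zhang, Phys. Lett. A 275 (2000) 60.
\bibitem{ds} A. Das and U. Saleem, Darboux transformation and multi-soliton solutions of Two-Boson hierarchy, arXiv:1007.3061.
\bibitem{bd} J. C. Brunelli and A. Das, Phys. Lett. B 337 (1994) 303.
\bibitem{ly} Q. P. Liu and X.-X. Yang, Supersymmetric two-boson equation: bilinearization and solutions, arXiv:nlin/0510035.
\bibitem{fan} E. G. Fan, Stud. Appl. Math. 127 (2011) 284.
\bibitem{nlx} X.-X. Niu, Q. P. Liu and L. Xue, Darboux transformations for supersymmetric two-boson equation, arXiv:1710.08739.
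\bibitem{lm} Q. P. Liu and M. Ma\~nas, Crum transformations and Wronskian type solutions for supersymmetric KdV equation, arXiv:solv-int/9701005.
\bibitem{anp} H. Aratyn, E. Nissimov and S. Pacheva, Berezinian construction of super-solitons in supersymmetric constrained KP hierarchies, arXiv:solv-int/9808004; E. Nissimov and S. Pacheva, arXiv:nlin/0102010.
\bibitem{st} J.-C. Shaw and M.-H. Tu, Canonical gauge equivalences of the sAKNS and sTB hierarchies, arXiv:solv-int/9712009.
\bibitem{xl} L. Xue and Q. P. Liu, A supersymmetric AKNS problem and its Darboux-B\"acklund transformations and discrete systems, arXiv:1501.06127.
\bibitem{lsv} S. Li, E. Shemyakova and Th. Voronov, Differential operators on the superline, Berezinians, and Darboux transformations, arXiv:1605.07286.
\bibitem{uh} K. Uhlenbeck, J. Differential Geom. 30 (1989) 1.
\bibitem{ms} F. Musso and A. Shabat, Elementary Darboux transformations and factorization, arXiv:nlin/0502006.
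\bibitem{wgw} G. Wang, O. Goertsches and E. Wang, Projective loops generate rational loop groups, arXiv:1812.01456.
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. 13 (1979) 166.
\bibitem{dsok} V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. 30 (1985) 1975.
\bibitem{jm} M. Jimbo and T. Miwa, Physica D 2 (1981) 407.
\bibitem{nimmo} J. J. C. Nimmo, Phys. Lett. A 99 (1983) 279.
\bibitem{ar} H. Aratyn and C. Rasinariu, Phys. Lett. B 391 (1997) 99; H. Aratyn, A. Das and C. Rasinariu, Mod. Phys. Lett. A 12 (1997) 2623.
\end{thebibliography}

\end{document}
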